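\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\gReg}{\mathcal{G}_{n,d}^{\textup{reg}}}

\title{Cut Sparsification of the Clique Beyond the Ramanujan Bound:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Shi and Trevisan that the union of $d$ random perfect matchings, suitably scaled, approximates every cut of the clique within relative error $\big(2\sqrt{2/\pi}+o_{n,d}(1)\big)/\sqrt d$ with high probability.

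The original argument handles large cuts through an interpolation to a spin glass and a Parisi-type formula, and small cuts through martingales. We replace both by one union bound. The cut with the largest relative error cannot be made worse by moving a single vertex, and this extra condition is unlikely enough for the union bound to succeed. Besides counting and calculus, the proof uses only the Berry--Esseen theorem.
\end{abstract}

\section{Introduction}

For a weighted graph $G$ on a vertex set $V$, write $\cut_G(S)$ for the weight of the edges between $S$ and $V-S$. Following Bencz\'ur and Karger \cite{BK96}, we call a reweighted subgraph $H$ an \emph{$\epsilon$ cut sparsifier} of $G$ when
\[
|\cut_H(S)-\cut_G(S)|\le \epsilon\,\cut_G(S)\qquad\text{for all } S\subseteq V .
\]
Spielman and Teng \cite{ST11} ask for the same guarantee on the whole quadratic form of the Laplacian, which gives the more demanding notion of a \emph{spectral sparsifier}.

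Batson, Spielman and Srivastava \cite{BSS09} showed that every graph has a spectral sparsifier of average degree $d$ and error about $2\sqrt2/\sqrt d$. For the clique, Ramanujan graphs reach $2/\sqrt d$. Srivastava and Trevisan \cite{ST18} conjectured that spectral sparsifiers cannot improve on this \emph{Ramanujan bound}, and proved so for graphs of large girth.

Chen, Shi and Trevisan \cite{CST22} discovered that cut sparsifiers can improve on it: a random regular graph attains the constant $2\sqrt{2/\pi}=1.595\ldots$. For sets of linear size, their proof passes to a generalized Sherrington--Kirkpatrick model by interpolation \cite{DMS17,JS21}, invokes the Parisi-type formula of Jagannath and Sen \cite{JS21}, and solves the associated differential equation in the replica-symmetric case. Small sets receive a separate martingale analysis. In this paper we prove their theorem without any of these tools.

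\subsection{Our Results}

Let $n$ be even, and let $\gReg$ be the law of the multigraph formed by $d$ independent uniformly random perfect matchings $M_1,\dots,M_d$ of $V=[n]$. Throughout, $c=2\sqrt{2/\pi}$.

\begin{restatable}[Main]{theorem}{main}\label{th.main}
There is an absolute constant $d_0$ such that the following holds for every fixed $d\ge d_0$. With probability $1-o_n(1)$, the graph $H\sim\gReg$, with weight $(n-1)/d$ on each edge, is a cut sparsifier of the clique with error at most $c/\sqrt d+1/n$.
\end{restatable}

The main theorem of \cite{CST22} asserts error $(c+o_{n,d}(1))/\sqrt d$, where $o_{n,d}(1)$ vanishes if we let $n\to\infty$ and then $d\to\infty$. It follows from Theorem~\ref{th.main}, because $\sqrt d/n$ is such a term. The finitely many degrees below $d_0$ are also absorbed by that term, since the error never exceeds $1$.

Let $\Phi$ be the standard normal distribution function. The one result we quote is the Berry--Esseen theorem \cite[Section XVI.5, Theorem 2]{Fel71}, in the following special case. If $X$ is a sum of independent $0/1$ variables and has variance $\sigma^2>0$, then for either sign $s=\pm1$ and every real $y$,
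\begin{equation}\label{eq.be}
\big|\Pr[\,s(X-\E X)\le y\,]-\Phi(y/\sigma)\big|\le 6/\sigma .
\end{equation}

\subsection{Techniques in the Cut Sparsification Result}

\subsubsection{Bound for small sets}

A direct count bounds the probability that each matching cuts a given set in a prescribed number of edges (Section~\ref{sec.profile}). For sets below a small constant fraction of the vertices, this probability already beats the number of sets (Section~\ref{sec.small}).

\subsubsection{Bound for large sets}

A fixed bisection has relative error $r/\sqrt d$ with probability roughly $e^{-r^2n/4}$. A union bound over $2^n$ sets therefore stops at $r=2\sqrt{\ln2}=1.665\ldots$, which is the bound of Bollob\'as \cite{Bol88}.

However, we only need to rule out the \emph{worst} cut. Moving one vertex does not make that cut worse, so the number of cut edges at each vertex satisfies a one-sided constraint. For a bisection, each constraint holds with probability about $\Phi(r)$, and we may treat the $n$ constraints as independent at a polynomial cost. The union bound then succeeds as soon as
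\[
2\Phi(r)<e^{r^2/4}.
\]
At $r=c$ the two sides are $1.8894\ldots$ and $1.8900\ldots$. Section~\ref{sec.linear} carries out this argument for all sets of linear size.

Counting only local optima is a known idea. It appears for spin glasses in \cite{BM80,ADLO19}, and Lampis \cite{Lam12} used it to improve Bollob\'as's bound on edge expansion. Manurangsi \cite{Man26} applied single-vertex moves to a set of least expansion, for degrees $4$, $6$ and $8$. The closest work is that of Gamarnik and Li \cite{GL18} on the maximum cut of sparse Erd\H{o}s--R\'enyi graphs. They also compare with conditioned independent variables, and the exponent $\ln(2\Phi(r))-r^2/4$ is the case $\theta=0$ of their exponent, which they optimize over a tilting parameter $\theta$.

What we add is to maximize the relative error over sets of all sizes and over both signs at once. This gives one explicit constraint, the same on both sides of the cut (Lemma~\ref{lem.worst}). A plain product bound then suffices, and there is no large deviations problem to solve.

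\subsection{Additional Remarks and Open Problems}

The number $2\sqrt{2/\pi}$ plays no structural role in our proof. It happens to lie just above the positive root of $2\Phi(r)=e^{r^2/4}$, which is about $1.5953$. We have not tried to optimize $d_0$ or the constant. The optimized exponent of \cite{GL18} suggests that this method can reach about $1.582$, while the value proposed in \cite{CST22} for random regular graphs is about $1.5264$. We prove neither of these. It would be interesting to know how close a counting argument can come to the latter. The spectral lower bounds of \cite{CST22} are separate results, and we do not revisit them.

\section{The profile of a cut}\label{sec.profile}

From now on $n\ge d$, the graph $H$ is unweighted, and constants in $O(\cdot)$ are absolute. The \emph{bias} $\rho(T)$ of a set $T\ne\emptyset,V$ is defined by
\[
\cut_H(T)=(1-\rho(T))\,\frac dn\,|T|\,(n-|T|).
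\]
Our goal is to show that every bias is at most $c/\sqrt d$ in absolute value.

Fix a set $S$ of size $k=\alpha n$ with $1\le k\le n/2$, and put $q=\alpha(1-\alpha)$. The \emph{profile} of $S$ is the vector $b\in\{0,\dots,k\}^d$ in which $b_j$ is the number of edges of $M_j$ leaving $S$. Write
\[
b_j=(1-\rho_j)\,qn,\qquad \rho=\frac1d\sum_j\rho_j .
\]
Then $\rho=\rho(S)$, and each $\rho_j$ lies in the interval $[-\frac{\alpha}{1-\alpha},1]\subseteq[-1,1]$. We call a profile \emph{bad} if $|\rho|>c/\sqrt d$.

For $t$ in this interval, define a distribution $\mu_t$ on $\{0,1\}^2$ by
\[
\mu_t(11)=\alpha^2+tq,\qquad \mu_t(10)=\mu_t(01)=q-tq,\qquad \mu_t(00)=(1-\alpha)^2+tq .
\]
Let $\Ent$ denote entropy in natural units, let $h(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$, and set
\[
I(t)=2h(\alpha)-\Ent(\mu_t),\qquad R=\frac12\sum_j I(\rho_j).
\]
We will use the following fact twice. For integers $m\ge1$ and $0\le a\le\min(m,k)$,
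\begin{equation}\label{eq.mode}
\Pr[\Bin(m,a/m)=a]\ge \frac1{6k}.
\end{equation}
Indeed, $a$ is the most likely value, and by Markov's inequality the $2k+1\le 3k$ values $0,\dots,2k$ carry at least half of the probability.

The first lemma is the standard counting by types.

\begin{lemma}\label{lem.count}
For every $b$, we have $\Pr[S\text{ has profile }b]\le(6k)^d e^{-nR}$.
\end{lemma}

\begin{proof}
By symmetry, the probability that $M_j$ has $b_j$ edges leaving $S$ equals the fraction of $k$-sets $T$ for which one fixed matching has $b_j$ edges leaving $T$. Read the indicator of such a set $T$ along the edges of the fixed matching, as a word of $n/2$ letters from $\{0,1\}^2$, and let $\mu=\mu_{\rho_j}$.

The word has $(k-b_j)/2=\frac n2\mu(11)$ letters $11$, it has $b_j=\frac n2(\mu(10)+\mu(01))$ mixed letters, and it has $\frac n2\mu(00)$ letters $00$. Since $\mu(10)=\mu(01)$, its probability under $\mu^{\otimes n/2}$ is $e^{-n\Ent(\mu)/2}$. Hence there are at most $e^{n\Ent(\mu)/2}$ such sets.

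Also $\binom nk\ge e^{nh(\alpha)}/(6k)$, by \eqref{eq.mode} with $m=n$ and $a=k$. So the fraction is at most $6k\,e^{-nI(\rho_j)/2}$, and we multiply over $j$.
\end{proof}

\begin{lemma}\label{lem.rate}
The function $I$ is convex, and
\[
\textup{(a)}\quad I(t)\ge\frac{\alpha}{\alpha+|t|}\cdot\frac{t^2}{2},
\qquad\qquad
\textup{(b)}\quad I(t)\ge \alpha\Big(\ln\frac1\alpha-1\Big)t^2 .
\]
\end{lemma}

\begin{proof}
Direct calculation gives $I(0)=I'(0)=0$ and, in the interior of the interval, $I''(t)=q^2\sum_x 1/\mu_t(x)>0$. In particular $I''(0)=1$. Since $\mu_0(x)\ge\alpha^2$ and $q\le\alpha$, we have $\mu_t(x)\le(1+|t|/\alpha)\mu_0(x)$, and so $I''(t)\ge\alpha/(\alpha+|t|)$. By Taylor's formula, extended to the endpoints by continuity,
\[
I(t)\ge t^2\int_0^1\frac{\alpha(1-w)}{\alpha+w|t|}\,dw .
\]
Replacing $w|t|$ by $|t|$ gives (a). Replacing it by $w$ turns the integral into $\alpha\big((1+\alpha)\ln(1+1/\alpha)-1\big)$, which gives (b).
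\end{proof}

\section{Linear-sized cuts}\label{sec.linear}

For a vertex $v$, let $m_v\in\{k,n-k\}$ be the size of its side of the cut $(S,V-S)$, and let $X_v$ be the number of cut edges at $v$. The average of these numbers over the side of $v$ is
\[
\bar X_v=\frac{\cut_H(S)}{m_v}=(1-\rho)\,d\,\frac{n-m_v}{n}.
\]

\begin{definition}\label{def.stable}
A set $S$ of bias $\rho\neq0$ is \emph{stable} if every $v\in V$ satisfies
\[
\sgn(\rho)\,(X_v-\bar X_v)\le \frac{|\rho|d}{2}+1 .
\]
\end{definition}

Put $\alpha_0=e^{-10}$ and $\eta=10^{-4}$. This section proves the following bound.

\begin{theorem}[Linear Set Regime]\label{th.large}
There is an absolute constant $d_0$ such that, if $d\ge d_0$, $\alpha\ge\alpha_0$ and $b$ is bad, then
\[
\Pr[S\text{ has profile }b\text{ and is stable}]\le(6k)^{3d}\,e^{-(1+\eta)nh(\alpha)} .
\]
\end{theorem}

\subsection{Stable cuts}

We first show that only stable sets matter. The next lemma holds for every $k$.

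\begin{lemma}\label{lem.worst}
If $S$ maximizes $|\rho(T)|$ over all $T\neq\emptyset,V$, and $\rho=\rho(S)\ne0$, then $S$ is stable.
\end{lemma}

\begin{proof}
Let $F(T)=(1-\rho)\frac dn|T|(n-|T|)-\cut_H(T)$. This vanishes at $\emptyset$ and $V$, and otherwise equals $(\rho(T)-\rho)\frac dn|T|(n-|T|)$. Hence $F(S)=0$ and $\sgn(\rho)F(T)\le0$ for every $T$.

Obtain $T$ from $S$ by moving $v$ to the other side. The cut changes by $d-2X_v$, and the product of the sizes of the two sides changes by $2m_v-n-1$. Therefore
\[
F(T)=(1-\rho)\frac dn(2m_v-n-1)-d+2X_v=2(X_v-\bar X_v)-\rho d-(1-\rho)\frac dn .
\]
Multiply by $\sgn(\rho)/2$, and note that $0\le(1-\rho)d/n\le2$.
\end{proof}

Next we show that stability is exponentially unlikely.

\begin{lemma}\label{lem.stable}
Let $\alpha\ge\alpha_0$, and let $b$ be a bad profile of positive probability with $\sum_j\rho_j^2\le6/\alpha_0$. Put $r=|\rho|\sqrt d$. If $d$ exceeds an absolute constant, then
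\[
\Pr[S\text{ is stable}\mid S\text{ has profile }b]\le(6k)^{2d}\left(\Phi\Big(\frac r{2\sqrt q}\Big)+O(d^{-1/2})\right)^{n}.
\]
\end{lemma}

\begin{proof}
Given the profile, the matchings remain independent, and the law of each is invariant under the permutations of $V$ that preserve $S$. So the endpoints of the cut edges of $M_j$ form a uniform $b_j$-subset of $S$ and an independent uniform $b_j$-subset of $V-S$.

The same law arises as follows. Take independent bits $\xi_{v,j}$ with means $p_{v,j}=b_j/m_v$, and condition on the event that, for every $j$, each side contains exactly $b_j$ vertices with $\xi_{v,j}=1$. By \eqref{eq.mode}, this event has probability at least $(6k)^{-2d}$. The variables $Y_v=\sum_j\xi_{v,j}$ have means $\bar X_v$ and are independent before conditioning. Dropping the conditioning, we bound the probability in the lemma by
\[
(6k)^{2d}\prod_{v\in V}\Pr\Big[\sgn(\rho)\,(Y_v-\E Y_v)\le \frac{r\sqrt d}{2}+1\Big].
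\]

We have $p_{v,j}=(1-\rho_j)\beta$, where $\beta=1-m_v/n$ satisfies $\beta(1-\beta)=q$. Since $x(1-x)$ is $1$-Lipschitz on $[0,1]$, the variance $\sigma_v^2=\sum_jp_{v,j}(1-p_{v,j})$ differs from $qd$ by at most $\sum_j|\rho_j|$. By Cauchy--Schwarz, $\sum_j|\rho_j|=O(\sqrt d)$ and $r=O(1)$. As $q\ge\alpha_0/2$, it follows that
\[
\frac1{\sigma_v}=O(d^{-1/2}),\qquad \frac{r\sqrt d/2+1}{\sigma_v}=\frac r{2\sqrt q}+O(d^{-1/2}).
\]
Now apply \eqref{eq.be} to each factor.
\end{proof}

\subsection{Completing the Proof}

The last ingredient says that the extreme case is a bisection with $r=c$. It is a calculus exercise, proved in Appendix~\ref{sec.analytic}.

\begin{restatable}{lemma}{analytic}\label{lem.analytic}
For all $0<\alpha\le1/2$ and $r\ge c$, with $q=\alpha(1-\alpha)$,
\[
h(\alpha)+\ln\Phi\Big(\frac r{2\sqrt q}\Big)-\frac{r^2}4\;\le\;\ln(2\Phi(c))-\frac{c^2}4\;<\;-2\eta .
\]
\end{restatable}

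\begin{proof}[Proof of Theorem~\ref{th.large}]
We may assume that $b$ has positive probability. If $R\ge1$, then Lemma~\ref{lem.count} suffices, because $h(\alpha)\le\ln2$.

Suppose that $R<1$. Lemma~\ref{lem.rate}(a) gives $I(t)\ge\alpha_0t^2/3$, so $\sum_j\rho_j^2\le6/\alpha_0$ and Lemma~\ref{lem.stable} applies. Moreover $r=|\rho|\sqrt d$ satisfies $c<r=O(1)$. By convexity and Lemma~\ref{lem.rate}(a),
\[
R\ge\frac d2I(\rho)\ge\frac{r^2}4-O(d^{-1/2}).
\]
Multiply the bounds of Lemmas~\ref{lem.count} and~\ref{lem.stable}. Since $\Phi\ge1/2$ on positive arguments, the product is at most $(6k)^{3d}e^{n\lambda}$, where by Lemma~\ref{lem.analytic}
\[
\lambda=\ln\Phi\Big(\frac r{2\sqrt q}\Big)-\frac{r^2}4+O(d^{-1/2})\le-h(\alpha)-2\eta+O(d^{-1/2}).
\]
Once $d$ exceeds an absolute constant, $\lambda\le-h(\alpha)-\eta\le-(1+\eta)h(\alpha)$.
\end{proof}

\section{Analysis for small cuts}\label{sec.small}

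For small sets we do not need stability.

\begin{theorem}[Small Set Regime]\label{th.small}
If $\alpha\le\alpha_0$ and $b$ is bad, then
\[
\Pr[S\text{ has profile }b]\le(6k)^{d}\,e^{-(1+\eta)nh(\alpha)}.
\]
\end{theorem}

\begin{proof}
Let $L=\ln(1/\alpha)\ge10$, and recall that $h(\alpha)\le\alpha(L+1)$. A bad profile has $\sum_j\rho_j^2\ge d\rho^2>c^2>5/2$. By Lemma~\ref{lem.rate}(b),
\[
R\ge\tfrac54\,\alpha(L-1)\ge1.01\,\alpha(L+1)\ge(1+\eta)h(\alpha).
\]
The claim follows from Lemma~\ref{lem.count}.
\end{proof}

\section{Cut Sparsification of the Clique}

A single union bound now covers both regimes.

\main*

\begin{proof}
Suppose that some set has bias larger than $c/\sqrt d$ in absolute value. Choose $S$ maximizing $|\rho(S)|$, and replace it by its complement if necessary so that $k=|S|\le n/2$. Then $S$ has a bad profile, and it is stable by Lemma~\ref{lem.worst}.

For each $k$ there are at most $e^{nh(k/n)}$ sets and at most $(k+1)^d\le(6k)^d$ profiles. By Theorems~\ref{th.large} and~\ref{th.small}, the probability that such an $S$ exists is at most
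\[
\sum_{k=1}^{n/2}(6k)^{4d}e^{-\eta nh(k/n)}
\le\sum_{k=1}^{n/2}(6k)^{4d}\Big(\frac kn\Big)^{\eta k}
\le n^{-\eta}\sum_{k=1}^{\infty}(6k)^{4d}\,k^{\eta}\,2^{-\eta(k-1)} .
\]
The last series converges and does not depend on $n$, so this probability is $o_n(1)$.

Outside this event, every $T\ne\emptyset,V$ has $|\rho(T)|\le c/\sqrt d$. With edge weights $(n-1)/d$, the ratio of the cut of $T$ in $H$ to its cut in the clique is $(1-1/n)(1-\rho(T))$. This ratio is within $c/\sqrt d+1/n$ of $1$.
\end{proof}

\appendix

\section{Analytic Inequalities}\label{sec.analytic}

\analytic*

\begin{proof}
Let $y=(1-2\alpha)^2=1-4q$. Since $h''\le-4$, we have $h(\alpha)\le\ln2-y/2$. For the first inequality it is therefore enough to show that
\begin{equation}\label{eq.phi}
\ln\Phi\Big(\frac r{\sqrt{1-y}}\Big)\le\ln\Phi(c)+\frac{r^2-c^2}4+\frac y2 .
\end{equation}
If $y\ge1/2$, the right side is positive, because $\Phi(c)>0.8>e^{-1/4}$, and the left side is negative.

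Suppose that $y<1/2$. For $x>0$ we have $x\Phi'(x)\le(2\pi e)^{-1/2}<1/4<\Phi(x)/2$, so $\Phi(x)/\sqrt x$ is decreasing. The left side of \eqref{eq.phi} is thus at most
\[
\ln\Phi(c)+\frac14\ln\frac{r^2}{c^2}+\frac14\ln\frac1{1-y}.
\]
Now \eqref{eq.phi} follows from $\ln(r^2/c^2)\le r^2-c^2$ and $\ln\frac1{1-y}\le2y$.

For the second inequality, integrate the power series of the normal density:
\[
2\Phi(c)-1=\sum_{i\ge0}(-1)^i\frac{(4/\pi)^{i+1}}{i!\,(2i+1)} .
\]
The terms alternate and decrease in size, so the first seven give an upper bound. Rounded to five places, they are
\[
1.27324-0.54038+0.20641-0.06257+0.01549-0.00323+0.00058=0.88954 .
\]
Hence $\ln(2\Phi(c))<\ln1.8896<0.6364$, whereas $c^2/4=2/\pi>0.6366$.
\end{proof}

\end{document}
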